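\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\rT}{T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divisor}{div}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\oG}{\overline{G}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

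\begin{document}

\title[Cassels' question without modular curves]{Weil--Ch\^atelet divisibility of Tate--Shafarevich groups: \\ Cassels' question without modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- We give a short proof of the theorem of \c{C}iperiani and Stix on the $p$-divisibility of $\Sha(E/\bQ)$ in $\rH^1(\bQ,E)$. One element of the inertia group at $p$ replaces all input on rational points of modular curves. The proof works for $p\geq 5$ over $\bQ$, and for $p>2d+1$ over a number field of degree $d$.
\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

\noindent Let $k$ be a number field and $A/k$ an abelian variety. Cassels asked in \cite{Ca} Problem 1.3, for elliptic curves, whether the classes in the Tate--Shafarevich group $\Sha(A/k)$ are divisible in the Weil--Ch\^atelet group $\rH^1(k,A)$. The question splits according to the prime numbers $p$. We call a class, or a group of classes, \textbf{$p$-divisible} in $\rH^1(k,A)$ if it lies in
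\[
\bigcap_{n\geq 1} p^n\rH^1(k,A).
\]
The purpose of this note is to simplify the proof of the answer given by \c{C}iperiani and Stix in \cite{CS}. For elliptic curves over $\bQ$ we show the following.

\begin{thmA}
For every elliptic curve $E/\bQ$ we have:
\begin{enumerate}
\item $\Sha(E/\bQ)$ is $p$-divisible in $\rH^1(\bQ,E)$ for every prime $p\geq 5$.
\item $\Sha(E^\tau/\bQ)$ is $3$-divisible in $\rH^1(\bQ,E^\tau)$ for all but at most two quadratic twists $E^\tau$ of $E$.
\end{enumerate}
\end{thmA}

This contains all three parts of \cite{CS} Theorem A. These assert $p$-divisibility for $p>7$, failure for at most one odd prime and two twists, and semistability outside $p$ of any exception with $p=5$ or $7$. The primes $2$ and $3$ are true exceptions by examples of Creutz \cite{Cr}.

It is known that there are no exceptions for $p=5$ and $7$. This follows from the work of Paladino, Ranieri and Viada \cite{PRV1,PRV2}, for which Lawson and Wuthrich \cite{LW} found a shorter argument. Each of the earlier proofs isolates some problematic Galois images and then appeals to the arithmetic of modular curves. In \cite{CS} this means theorems of Mazur and Kenku, the rational points of $X_0(11)$, and a separate treatment of two curves of conductor $121$. In \cite{PRV2} it means Mazur's torsion theorem, the fact that $\bQ(E_7)\neq\bQ(\zeta_7)$, and Kenku's theorem on $X_0(125)$. The classification in \cite{LW} uses Mazur's isogeny theorem and computations on $X_0(11)$ and $X_0(17)$.

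Our proof of Theorem A uses Poitou--Tate duality and Chebotarev's theorem for the standard reduction to group theory. After that it needs only $2\times2$ matrices and the textbook theory of elliptic curves over a $p$-adic field. No modular curve, table of curves or classification of subgroups of $\GL_2(\bF_p)$ enters, and all $p\geq5$ are treated at once. The same argument proves part (1) of the next result. Here $\Sha^1_\omega$ denotes the group of classes in $\rH^1$ that vanish at almost all places.

\begin{thmB}
Let $E$ be an elliptic curve over a number field $k$ of degree $d$, and let $p$ be a prime. In each of the following cases $\Sha^1_\omega(k,E_{p^n})=0$ for all $n$, and $\Sha(E/k)$ is $p$-divisible in $\rH^1(k,E)$.
\begin{enumerate}
\item $p>2d+1$, or more generally $k$ has a place above $p$ of ramification index $e<(p-1)/2$.
\item $p$ is odd, $E_p$ is irreducible, $[k(\zeta_p):k]\neq2$ and $[k(E_p):k]\neq3$.
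\end{enumerate}
\end{thmB}

Part (1) contains \cite{CS} Theorem B (1), where the bound is exponential in $d$ and rests on Merel's theorem. The linear bound appears to be new. Creutz and Lu \cite{CL} obtained it for $p\geq17$ up to finitely many exceptional curves, and expected no exceptions for most or all $p$. They also found curves with $\Sha^1_\omega(k,E_{p^2})\neq0$ and $p=2d+1$ for $p=3,7,11,19$, so the strict inequality is needed for the vanishing statement.

Part (2) plays no role in Theorem A. It is stated in \cite{CS} without the condition $[k(E_p):k]\neq3$. The proof there overlooks that the subgroup of order $3$ of $S_3\subseteq\GL_2(\bF_p)$ is irreducible when $p\equiv2\bmod3$. In this case the cohomological criterion can fail, see \cite{Ra} Theorem 2, and we make no claim about it.

\smallskip

For completeness we also prove the results of \cite{CS} on abelian varieties, without the generalized Selmer groups and auxiliary primes used there. Let $\rH^1_{\divisor}(k,A)\supseteq\Sha(A/k)$ be the group of classes in $\rH^1(k,A)$ that become divisible by every positive integer over every completion of $k$.

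\begin{thmC}
Suppose that the dual abelian variety $A^t$ satisfies (i) and (ii) of Theorem D, as it does for $p\gg0$. Then $\rH^1_{\divisor}(k,A)_{p^\infty}=\divisor(\rH^1(k,A))_{p^\infty}$, and $\Sha(A/k)$ is $p$-divisible in $\rH^1(k,A)$.
\end{thmC}

\begin{thmD}
We have $\Sha^1_\omega(k,A_{p^n})=0$ for all $n$, provided that
\begin{enumerate}
\item[(i)] $\rH^1(k(A_p)/k,A_p)=0$, and
\item[(ii)] no irreducible $\Gal_k$-module is a subquotient of both $A_p$ and $\End(A_p)$.
\end{enumerate}
\end{thmD}

\subsection{Sources of the argument}
The reduction to group theory in Section~\S\ref{sec:reminder} is well known, see Dvornicich and Zannier \cite{DZ} and \cite{CS,Cr}. We phrase it in terms of fixed points. In Section~\S\ref{sec:group}, Lemma~\ref{lem:cyclic} and its use in Step 1 are due to Gillibert and Ranieri \cite{GR} \S2.1. The generators of Lemma~\ref{lem:generators} come from \cite{PRV1}. The normal form in Step 2, and the idea of testing it on products of generators, come from \cite{PRV2}, see also \cite{AP}. The proof of Theorem D is the inflation--restriction argument of Cha \cite{Cha} and \cite{LW}, compare \cite{GR} \S2.2. We prove all of these in the form in which we need them.

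The new step is to run the group theory with an element $\sigma$ of inertia at $p$. In the one case that group theory cannot decide, a count of valuations in the formal group, in the manner of \cite{Se} \S1, shows that $\sigma^{12}$ has the eigenvalue $1$ on the Tate module. This eigenvalue settles the case.

\subsection{Notation}
We write $\Gal_k$ for the absolute Galois group of $k$ and $k_v$ for the completion at a place $v$. For an abelian group $M$, we denote the $n$-torsion by $M_n$ and the $p$-primary torsion by $M_{p^\infty}$, and we put $\divisor(M)=\bigcap_{n\geq1}nM$. Throughout, $R=\bZ/p^n\bZ$ with $n\geq1$. If $G\subseteq\GL_r(R)$ is a subgroup, then $\oG$ is its image in $\GL_r(\bF_p)$. The kernel of $G\to\oG$ is a $p$-group of exponent dividing $p^n$.

\section{Reminder on Galois cohomology and fixed points}\label{sec:reminder}

\subsection{The obstruction to divisibility}
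For a finite $\Gal_k$-module $M$, let $\Sha^i(k,M)$ be the group of classes in $\rH^i(k,M)$ that vanish at all places. Thus $\Sha^1(k,M)\subseteq\Sha^1_\omega(k,M)$. By Poitou--Tate duality, \cite{NSW} Theorem (8.6.7), the groups $\Sha^2(k,A_{p^n})$ and $\Sha^1(k,A^t_{p^n})$ are dual to each other.

\begin{prop}\label{prop:obstruction}
If $\Sha^1(k,A^t_{p^n})=0$ for all $n$, then $\rH^1_{\divisor}(k,A)$, and with it $\Sha(A/k)$, is $p$-divisible in $\rH^1(k,A)$.
\end{prop}

\begin{proof}
The Kummer boundary map $\rH^1(k,A)\to\rH^2(k,A_{p^n})$ has kernel $p^n\rH^1(k,A)$, and likewise over each $k_v$. So it maps $\rH^1_{\divisor}(k,A)$ into $\Sha^2(k,A_{p^n})$, which is zero by duality.
\end{proof}

\subsection{Affine actions}
A $1$-cocycle $z$ of a group $G$ with values in a $G$-module $M$ defines an \textbf{affine action} of $G$ on $M$, in which $g$ acts by
\[
x\mapsto gx+z(g).
\]
Moving the origin changes $z$ by a coboundary, and the class of $z$ is zero if and only if $G$ has a fixed point. We call the action \textbf{locally trivial} if each single element of $G$ has a fixed point.

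\begin{lem}\label{lem:chebotarev}
Let $M$ be a finite $\Gal_k$-module, and let $G$ be the image of $\Gal_k$ in its automorphism group. Every $\xi\in\Sha^1_\omega(k,M)$ is inflated from the class of a locally trivial affine action of $G$.
\end{lem}

\begin{proof}
A cocycle for $\xi$ lets $\Gal_k$ act through a finite group $\Gamma$ of affine maps of $M$. By Chebotarev's theorem each element of $\Gamma$ is a Frobenius element at a place where $\xi$ vanishes, and so it has a fixed point. In particular $\Gamma$ contains no non-trivial translation, and $\Gamma\to G$ is an isomorphism.
\end{proof}

\begin{lem}\label{lem:fixed}
Consider an affine action of $G\subseteq\GL_r(R)$ on $R^r$. Then $G$ has a fixed point if
\begin{enumerate}
\item a subgroup of index prime to $p$ has a fixed point, or if
\item $\oG$ contains a non-trivial homothety.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There is a $G$-orbit of size prime to $p$, and its barycentre is fixed by $G$.

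(2) If $g\in G$ lifts the homothety, then $g^{p^n}$ is a scalar $\lambda\not\equiv1\bmod p$. This element has exactly one fixed point, because $\lambda-1$ is a unit. As the element is central, $G$ fixes that point.
\end{proof}

\section{Subgroups of \texorpdfstring{$\GL_2$ over $\bZ/p^n\bZ$}{GL2 modulo prime powers}}\label{sec:group}

This section is devoted to the following fixed point theorem.

\begin{thm}\label{thm:group}
Let $p\geq5$ and let $G\subseteq\GL_2(R)$ be a subgroup. Suppose that $G$ contains the image of an element $\sigma\in\GL_2(\bZ_p)$ such that
\begin{enumerate}
\item[(i)] $\det\sigma\not\equiv\pm1\bmod p$,
\item[(ii)] $(\det\sigma)^{p-1}$ generates $1+p\bZ_p$ topologically, and
\item[(iii)] if $p\nmid\#\oG$ and $\sigma$ has the eigenvalue $1$ modulo $p$, then $\sigma^{12}$ has the eigenvalue $1$.
\end{enumerate}
Then every locally trivial affine action of $G$ on $R^2$ has a fixed point.
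\end{thm}

\subsection{When there are no homotheties}

\begin{lem}\label{lem:nohomothety}
Let $p$ be odd, and let $\oG\subseteq\GL_2(\bF_p)$ contain no non-trivial homothety.
\begin{enumerate}
\item The group $\oG\cap\SL_2(\bF_p)$ has odd order, and $\oG$ has only one $p$-Sylow subgroup.
\item Every $g\in\oG$ with $\det g\neq1$ has two distinct eigenvalues in $\bF_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The only element of order $2$ in $\SL_2(\bF_p)$ is $-1$. Two distinct $p$-Sylow subgroups would be, in a suitable basis, the upper and the lower unipotent group. These generate $\SL_2(\bF_p)$, which contains $-1$.

(2) If the eigenvalues are equal or lie outside $\bF_p$, then $g^{p(p+1)}$ is the homothety $\det g$.
\end{proof}

\subsection{Generators}

\begin{lem}\label{lem:cyclic}
A finite $p$-group $P$ with an automorphism $\rho$ of order dividing $p-1$ is generated by its $\rho$-stable cyclic subgroups.
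\end{lem}

\begin{proof}
If $P$ is not cyclic, its Frattini quotient is an $\bF_p$-vector space of dimension at least $2$, on which $\rho$ is diagonalizable. The preimages of the eigenlines are proper $\rho$-stable subgroups that generate $P$. We conclude by induction on $\#P$.
\end{proof}

By \textbf{elementary matrices} we mean
\[
u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad l(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad b,c\in R.
\]

\begin{lem}\label{lem:generators}
Let $P\subseteq\GL_2(R)$ be a $p$-group normalized by $\rho=\diag(1,\lambda)$, where $\lambda^{p-1}=1$ and $\lambda\not\equiv\pm1\bmod p$. Then $P$ is generated by its diagonal and elementary matrices.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cyclic} it suffices to treat $g=(g_{ij})\in P$ such that $\rho g\rho^{-1}$ is a power of $g$. By Cayley--Hamilton, $\rho g\rho^{-1}=s+tg$ with $s,t\in R$. Comparing entries gives
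\[
(t-1)(g_{11}-g_{22})=(t-\lambda^{-1})g_{12}=(t-\lambda)g_{21}=0.
\]
Since $1,\lambda^{-1},\lambda$ are distinct modulo $p$, at least two of $g_{11}-g_{22}$, $g_{12}$, $g_{21}$ vanish. So $g$ is diagonal, or it is a scalar times an elementary matrix $h$. In the second case $\rho g\rho^{-1}g^{-1}=h^{\lambda^{\pm1}-1}$ generates $\langle h\rangle$, so that $h$ and the scalar both lie in $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:group}}
By Lemma~\ref{lem:fixed} (2) we may assume that $\oG$ contains no non-trivial homothety. Then $G$ has a normal $p$-Sylow subgroup $P$ by Lemma~\ref{lem:nohomothety} (1), and by Lemma~\ref{lem:fixed} (1) it suffices to find a fixed point of $P$.

\smallskip
\textit{Step 1: Reduction to the eigenvalue $1$.} By (i), Lemma~\ref{lem:nohomothety} (2) and Hensel's lemma we can choose a basis of $\bZ_p^2$ in which $\sigma$ is diagonal. The image $\rho\in G$ of $\sigma^{p^n}$ is diagonal, congruent to $\sigma$ modulo $p$, and of order dividing $p-1$. We note:
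\begin{equation}\label{eq:common}
\text{a cyclic group $C\subseteq P$ normalized by $\rho$ has a fixed point in common with $\rho$.}
\end{equation}
Indeed, $C$ has a fixed point by local triviality, and Lemma~\ref{lem:fixed} (1) applies to $C\langle\rho\rangle$.

If $\rho-1$ is invertible, then $\rho$ has only one fixed point, and $P$ fixes it by \eqref{eq:common} and Lemma~\ref{lem:cyclic}. So, after ordering the basis, we may assume that $\rho=\diag(1,\lambda)$. Here $\lambda\not\equiv\pm1\bmod p$ by (i). We move the origin to a fixed point of $\rho$. Then the fixed points of $\rho$ form the line $X=R\times\{0\}$.

\smallskip
\textit{Step 2: Reduction to two elements.} By Lemma~\ref{lem:generators}, and since subgroups of $R$ are cyclic, we have
\[
P=\langle D,u(b),l(c)\rangle
\]
for some $b,c\in R$, where $D$ is the group of diagonal matrices in $P$. Their diagonal entries lie in the cyclic group $1+pR$. By \eqref{eq:common}, each of $u(b)$, $l(c)$ and the elements of $D$ fixes some point of $X$. Those with first column $\binom10$ therefore fix all of $X$.

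Choose $\delta=\diag(a,a')\in D$ such that $a$ generates the group of upper left entries of $D$. It follows that a point of $X$ fixed by $\delta$ is fixed by $D$ and $u(b)$. So it remains to find a point of $X$ fixed by both $\delta$ and $l(c)$. We move the origin along $X$ to a fixed point of $\delta$, so that $D$ acts linearly, and we let $(\beta,0)$ be a fixed point of $l(c)$. Then $l(c)$ acts by
\[
(x,y)\mapsto\big(x,\ y+c(x-\beta)\big).
\]

\textit{Step 3: The common fixed point.} If $c$ is a unit, then $(\beta,0)$ is the only fixed point of $\langle l(c)\rangle$ on $X$. Since $\delta$ normalizes this group and preserves $X$, it fixes $(\beta,0)$ as well.

If $b$ is a unit and $c$ is not, then $w=1+bc$ is a unit and
\[
\diag(w,w^{-1})=l(-c/w)\,u(b)\,l(c)\,u(-b/w).
\]
All four factors are powers of $l(c)$ or $u(b)$, so they fix $(\beta,0)$. The left hand side lies in $D$ and acts linearly. Hence $w\beta=\beta$, so $c\beta=0$, and $l(c)$ fixes the origin, as does $\delta$.

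If neither $b$ nor $c$ is a unit, then $P$ is trivial modulo $p$. Thus $p\nmid\#\oG$ and (iii) applies. So $\sigma^{12(p-1)}$ equals $\diag(1,\eta)$ or $\diag(\eta,1)$, where $\eta=(\det\sigma)^{12(p-1)}$ generates $1+pR$ by (ii) and $p\nmid12$. The image of this matrix lies in $D$, and so does $\delta$. In either case it follows that $\diag(a,1)\in D$. The element $l(c)\diag(a,1)$ acts by
\[
(x,y)\mapsto\big(ax,\ y+c(ax-\beta)\big),
\]
and it has a fixed point $(x,y)$ by local triviality. This says that $ax=x$ and $c(x-\beta)=0$. Therefore $(x,0)$ is fixed by $\delta$ and by $l(c)$. \qed

\section{Vanishing of \texorpdfstring{$\Sha^1$}{Sha} for abelian varieties}\label{sec:abelian}

This section is not needed for Theorem A or Theorem B (1).

\begin{proof}[Proof of Theorem D]
Let $G$ be the image of $\Gal_k$ in $\GL(A_{p^n})$. For $1\leq m\leq n$ let $N_m\subseteq G$ be the subgroup of elements congruent to $1$ modulo $p^m$. For $m<n$ the map $1+p^mY\mapsto Y\bmod p$ embeds $N_m/N_{m+1}$ into $\End(A_p)$ as a $G$-module.

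Suppose that $f:N_1\to A_p$ is a non-zero $G$-equivariant homomorphism, and take $m$ maximal with $f(N_m)\neq0$. Then $f(N_m)$ is a submodule of $A_p$ and a quotient of $N_m/N_{m+1}$, contrary to (ii). Together with (i), this shows that both outer terms vanish in the inflation--restriction sequence
\[
\rH^1(\oG,A_p)\to\rH^1(G,A_p)\to\Hom_G(N_1,A_p).
\]
So $\rH^1(G,A_p)=0$. As $A_{p^n}$ is an iterated extension of copies of $A_p$, also $\rH^1(G,A_{p^n})=0$. Now apply Lemma~\ref{lem:chebotarev}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem D and Proposition~\ref{prop:obstruction}, the group $\rH^1_{\divisor}(k,A)$ is $p$-divisible in $\rH^1(k,A)$. A $p$-primary class that is $p$-divisible is divisible by every positive integer. This gives $\rH^1_{\divisor}(k,A)_{p^\infty}\subseteq\divisor(\rH^1(k,A))_{p^\infty}$, and the other inclusion is clear.

For the assertion on $p\gg0$ we use, as \cite{CS} does, a theorem of Serre (see \cite{Wi} Th\'eor\`eme 3): there is an $N\geq1$ such that, for every $p$, the image of $\Gal_k$ in $\GL(\rT_pA^t)$ contains the $N$-th powers of all homotheties. For $p>N+1$ the image in $\GL(A^t_p)$ thus contains a homothety $\lambda\neq1$. This gives (i) by Lemma~\ref{lem:fixed} (2). It gives (ii) because the homothety acts as $\lambda$ on $A^t_p$ and trivially on $\End(A^t_p)$.
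\end{proof}

\section{The case of elliptic curves}\label{sec:elliptic}

Let $E/k$ be an elliptic curve, and let $G$ be the image of $\Gal_k$ in $\GL(E_{p^n})\cong\GL_2(R)$, so that $\oG=\Gal(k(E_p)/k)$. We have $E^t\cong E$, and by the Weil pairing the determinant of the Tate module $\rT_pE$ is the cyclotomic character $\epsilon:\Gal_k\to\bZ_p^\ast$.

\subsection{An element of inertia}
We need two standard facts on an elliptic curve $E$ over a complete discretely valued field $F$ of characteristic $0$ with algebraically closed residue field of characteristic $p$.
\begin{enumerate}
\item[(a)] If $E/F$ has good ordinary or multiplicative reduction, then $\rT_pE$ has a quotient $\bZ_p$ with trivial $\Gal_F$-action. It is given by the reduction map or by Tate's uniformization, respectively, see \cite{Se} \S\S1.11--1.12.
\item[(b)] If $E/F$ is given by a Weierstrass equation with good reduction, then $z=-x/y$ identifies the kernel of reduction in $E(F)$ with the maximal ideal under the formal group law. Multiplication by $p$ is given there by an integral power series $[p](Z)=pZ+\cdots$, see \cite{Si} IV.2.3 and VII.2.2.
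\end{enumerate}

\begin{prop}\label{prop:inertia}
Let $v\mid p$ be a place of $k$ of ramification index $e<(p-1)/2$, so that $p\geq5$. Then the inertia group $I$ at $v$ contains an element $\sigma$ whose action on $\rT_pE$ satisfies (i)--(iii) of Theorem~\ref{thm:group}.
\end{prop}

\begin{proof}
We have $I=\Gal_K$, where $K$ is the completion of the maximal unramified extension of $k_v$. We normalize the valuation by $v(K^\ast)=\bZ$, so that $v(p)=e$. For $N$ prime to $p$, the field $K$ has a unique extension $K_N$ of degree $N$. It is cyclic, with value group $\frac1N\bZ$. The tame quotient $I^{\rm t}=\varprojlim\Gal(K_N/K)$ is procyclic of order prime to $p$.

The group $I$ has index $e$ in the inertia group of $\bQ_p$, which $\epsilon$ maps onto $\bZ_p^\ast$. So $\epsilon(I)$ has index at most $e<p$ in $\bZ_p^\ast$. It therefore contains $1+p\bZ_p$, and its image in $\bF_p^\ast$ has order at least $(p-1)/e>2$. The projection and $\epsilon^{p-1}$ define a map
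\[
I\to I^{\rm t}\times(1+p\bZ_p),
\]
which is onto because it is onto each of two factors of coprime orders. Let $\sigma$ map to a topological generator. Then (i) and (ii) hold.

Now assume the hypothesis of (iii). Then $I$ acts on $E_p$ through $I^{\rm t}$, hence through the powers of $\sigma$, which has the distinct eigenvalues $1$ and $\epsilon(\sigma)$ in $\bF_p$. Consequently
\begin{equation}\label{eq:torsion}
E(K)\text{ has a point of order }p,\qquad\text{and}\qquad E_p\subseteq E(K_{p-1}).
\end{equation}
Write $E$ as $y^2=x^3+a_4x+a_6$ over $K$, and choose $r\in\{4,6\}$ with
\[
\min\{v(a_4)/4,\ v(a_6)/6\}\in\tfrac1r\bZ.
\]
After rescaling $x$ and $y$ over $K_r$, both coefficients are integral and one is a unit. The reduced cubic has no triple root, so $E$ has good or multiplicative reduction over $K_r$.

Suppose that the reduction is supersingular. Then $E_p$ lies in the kernel of reduction. We apply (b) over the field $F=K_{r(p-1)/2}$, which contains $K_r$ and $K_{p-1}$. The non-zero points of $E_p$ give $p^2-1$ distinct zeros $z_i$ of $[p](Z)/Z$ in the maximal ideal of $F$. So this series is $\prod_i(Z-z_i)$ times an integral power series, and $\prod_iz_i$ divides its constant term $p$. By \eqref{eq:torsion}, some $p-1$ of the $z_i$ lie in $K_r$. The other $p^2-p$ lie in $F$, and all have positive valuation. Therefore
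\[
e\ \geq\ \sum_iv(z_i)\ \geq\ (p-1)\cdot\frac1r+(p^2-p)\cdot\frac2{r(p-1)}\ =\ \frac{3p-1}r\ \geq\ \frac{3p-1}6\ >\ \frac{p-1}2,
\]
a contradiction. So (a) applies over $K_r$. Since $r\mid12$, we have $\sigma^{12}\in\Gal_{K_r}$, and thus $\sigma^{12}$ has the eigenvalue $1$ on $\rT_pE$.
\end{proof}

\subsection{Applications over number fields}
By Proposition~\ref{prop:obstruction}, we only have to prove the vanishing of $\Sha^1_\omega(k,E_{p^n})$ in Theorem B.

\begin{proof}[Proof of Theorem B (1)]
If $p>2d+1$, then every place above $p$ has $e\leq d<(p-1)/2$. By Lemma~\ref{lem:chebotarev}, a class in $\Sha^1_\omega(k,E_{p^n})$ comes from a locally trivial affine action of $G$. This action has a fixed point by Proposition~\ref{prop:inertia} and Theorem~\ref{thm:group}, so the class is zero.
\end{proof}

\begin{proof}[Proof of Theorem B (2)]
By Lemmas~\ref{lem:chebotarev} and \ref{lem:fixed} (2) we may assume that $\oG$ contains no non-trivial homothety. Its $p$-Sylow subgroup is normal by Lemma~\ref{lem:nohomothety} (1), and hence trivial because $E_p$ is irreducible. So $S=\oG\cap\SL_2(\bF_p)$ has order prime to $2p$. The degrees of its irreducible representations over $\overline{\bF}_p$ divide $\#S$, so $S$ is diagonalizable over $\overline{\bF}_p$.

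We claim that $\oG$ is abelian. This is clear if $S=1$. Otherwise $\oG$ permutes the two eigenlines of $S$. An element $g$ that interchanges them has trace $0$, so $g^2$ is the homothety $-\det g$, and $\det g=-1$. If such elements existed, they would generate $\oG$, and $[k(\zeta_p):k]=\#\det\oG$ would be $2$. So $\oG$ preserves both lines, and the claim follows.

Being abelian and irreducible, $\oG$ lies in a non-split torus $\bF_{p^2}^\ast$. There $g^{p+1}$ is the homothety $\det g$, so $\oG$ is cyclic with trivial determinant. A generator has eigenvalues $\lambda^{\pm1}$ on $E_p$, and $1,1,\lambda^{\pm2}$ on $\End(E_p)$. These lists are disjoint, because $\#\oG\neq1,3$ gives $\lambda^3\neq1$. As $p\nmid\#\oG$, both conditions of Theorem D hold.
\end{proof}

\subsection{Quadratic twists and elliptic curves over \texorpdfstring{$\bQ$}{Q}}
The twist $E^\tau$ of $E$ by a character $\tau:\Gal_k\to\{\pm1\}$ has $p$-torsion $E_p\otimes\tau$.

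\begin{prop}\label{prop:twists}
For an odd prime $p$, there are at most two characters $\tau$ such that $\Sha(E^\tau/k)$ is not $p$-divisible in $\rH^1(k,E^\tau)$.
\end{prop}

\begin{proof}
For such a $\tau$, the image of $\Gal_k$ in $\GL(E^\tau_p)$ contains no non-trivial homothety, by Proposition~\ref{prop:obstruction} and Lemmas~\ref{lem:chebotarev} and \ref{lem:fixed} (2). By Lemma~\ref{lem:nohomothety} (1), every $g\in\Gal_{k(\zeta_p)}$ then acts with odd order on $E_p\otimes\tau$. A matrix and its negative cannot both have odd order, so this determines $\tau(g)$. Any two such $\tau$ thus differ by a character $\Gal(k(\zeta_p)/k)\to\{\pm1\}$, and a cyclic group has at most two of these.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) is Theorem B (1) with $d=1$. Part (2) is Proposition~\ref{prop:twists} with $k=\bQ$ and $p=3$.
\end{proof}

\end{document}
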